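# A short scalar proof of the Hua–Münch–Zhang inequality between Neumann and Dirichlet eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hua, Münch and Zhang proved that $\mu_{3-\beta_1}\le\lambda_1$ on Lipschitz domains in surfaces that carry a suitable distance function, and that $\mu_3<\lambda_1$ if the domain is smooth and simply connected. We give a one-page proof by constructing trial functions for the ordinary Neumann Rayleigh quotient. It uses no Hodge Laplacian, unique continuation, index theorem or approximation of the domain, and it gives the strict inequality for Lipschitz domains too. In a separate section we use the same argument to prove $\mu_3<\lambda_1$ on every simply connected Lipschitz domain of nonpositive curvature.

## 1. Introduction

Let $M$ be a smooth Riemannian surface with Gaussian curvature $K$. As in [HMZ, §2.1], $M$ is oriented. Let $\Sigma\subset M$ be a connected, relatively compact open set with nonempty Lipschitz boundary, and let $\beta_1$ be its first Betti number. Denote its Neumann eigenvalues by $0=\mu_1<\mu_2\le\cdots$ and its Dirichlet eigenvalues by $0<\lambda_1<\lambda_2\le\cdots$.

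**Theorem A.** *Suppose that some $f\in C^3(\Sigma)$ satisfies*
$$|\nabla f|=1,\qquad K\le-|\operatorname{Hess}f|^2. \tag{1}$$
*Then $\mu_{3-\beta_1}\le\lambda_1$. If $\Sigma$ is simply connected, then $\mu_3<\lambda_1$.*

The statement is empty for $\beta_1\ge3$. Theorem A contains the main theorem of Hua, Münch and Zhang [HMZ, Theorem 1.2], who require a smooth boundary for the strict inequality.

### Previous results

In the plane, Payne [P] proved $\mu_{k+2}<\lambda_k$ for smooth convex domains. Friedlander [Fr] and Filonov [Fi] established $\mu_{k+1}<\lambda_k$ for Euclidean domains without convexity.

Rohleder [R1] proved $\mu_{k+2}\le\lambda_k$ and $\mu_3<\lambda_1$ for simply connected planar Lipschitz domains, and later obtained strictness for all $k$ [R2]. His tool is an operator on vector fields whose spectrum is the union of the positive Neumann and Dirichlet spectra. Fries, Goffeng and Miranda [FGM] gave a short proof of the non-strict inequality from the spectral theory of the de Rham complex and unique continuation; see also Muravyev [Mu]. Tang and Zhang [TZ] proved $\mu_3<\lambda_1$ for all bounded planar Lipschitz domains, using a related operator and sharp isoperimetric inequalities.

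These inequalities concern Euclidean domains. Under hypothesis (1), the only proof I know is the original one in [HMZ], which adapts Rohleder's method to the Hodge Laplacian on 1-forms.

### What is new

The main contribution is the proof in Section 3. It introduces no auxiliary eigenvalue problem and evaluates nothing on $\partial\Sigma$.

| Task | In [HMZ] | Here |
|---|---|---|
| Pass from a vector field to Neumann eigenvalues | Hodge decomposition and Hodge isomorphism with boundary, Gaffney's inequality, spectrum of the Hodge Laplacian | One orthogonal projection, a primitive of a closed form, Cauchy–Schwarz |
| Show that the trial space is large enough | Unique continuation from the boundary | Subtract a mean value |
| Prove strictness | Boundary analysis, unique continuation, Poincaré–Hopf | Apply the same estimate to the rotated field |
| Treat Lipschitz boundaries | Smooth approximation, uniform extension operators, semicontinuity of eigenvalues | No separate step |

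The argument also leads to the following result, which appears to be new. It shows that in the simply connected case the function $f$ is not needed.

**Theorem B.** *If $\Sigma$ is simply connected and $K\le0$ on $\Sigma$, then $\mu_3<\lambda_1$.*

This covers all simply connected bounded Lipschitz domains in Hadamard surfaces and in minimal surfaces of Euclidean space. It is proved in Section 4 and plays no part in the proof of Theorem A.

### Ideas taken from earlier work

The field $\varphi\nabla f$ and the Bochner computation in Lemma 1 come from [HMZ]; I give the computation in full. Using a field together with its rotation, and splitting fields into gradients and rotated gradients, are ideas of [R1]. The map $(u,v)\mapsto\nabla u+J\nabla v$ appears in [TZ], where it factorizes an operator on vector fields. Scalar potentials are also used to derive Rohleder's variational principle in work on hot spots; see [B, Proposition 2.2]. The equality analysis in [R2] also compares a field with its rotation, and concludes by unique continuation.

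## 2. Notation and standard facts

All functions are real. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2(\Sigma)$ inner product and norm of functions or vector fields, and $\bar v$ for the mean value of $v$. We put $\Delta=\operatorname{div}\nabla$, and $J$ denotes rotation by $\pi/2$ in each tangent plane. Let $\lambda=\lambda_1$, and let $\varphi>0$ be the first Dirichlet eigenfunction, with $\|\varphi\|=1$.

Besides Bochner's formula, we use four standard facts.

**(F1) Min–max.** If $\|\nabla u\|^2\le\lambda\|u\|^2$ on an $m$-dimensional subspace of $H^1$, then $\mu_m\le\lambda$. If the inequality is strict for every $u\ne0$ in that subspace, then $\mu_m<\lambda$.

**(F2) Rayleigh's principle.** For $v\in H^1_0$ we have $\|\nabla v\|^2\ge\lambda\|v\|^2$, with equality only for multiples of $\varphi$. Since $\|v-\bar v\|^2=\|v\|^2-|\Sigma|\,\bar v^2$ and $\bar\varphi\neq0$, it follows that
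$$\|\nabla v\|^2>\lambda\|v-\bar v\|^2\qquad\text{for }0\ne v\in H^1_0. \tag{2}$$

**(F3) Rotated gradients are divergence-free.** Consequently $(\nabla u,J\nabla v)=0$ for $u\in H^1$ and $v\in H_0^1$. To see this, integrate by parts when $v\in C_c^\infty(\Sigma)$, and use density.

**(F4) Primitives.** Call an $L^2$ vector field *curl-free* if it is orthogonal to $J\nabla\eta$ for all $\eta\in C_c^\infty(\Sigma)$. Such a field has $\beta_1$ periods, which depend linearly on the field. If they vanish, the field equals $\nabla u$ for some $u\in H^1$.

We recall why (F4) holds. The dual 1-form is weakly closed, so the Poincaré lemma and mollification in charts give local primitives in $H^1_{\rm loc}$, unique up to constants. The periods are their increments along a basis of $H_1(\Sigma)$. If these vanish, the primitives patch to a function $u\in H^1_{\rm loc}$ with $\nabla u\in L^2$. For the truncations $u_n=\max(-n,\min(u,n))$, Poincaré's inequality gives $\|u_n-\bar u_n\|\le C\|\nabla u\|$. Restricting this bound to a small disc shows that the numbers $\bar u_n$ are bounded. Hence $u\in L^2$ by Fatou's lemma.

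## 3. Proof of Theorem A

Call an $L^2$ vector field $V$ *admissible* if
$$(V,\nabla u+J\nabla v)^2\le\lambda\|V\|^2\big(\|u\|^2+\|v\|^2\big)\qquad\text{for all }u,v\in H^1. \tag{3}$$
Theorem A follows at once from the next two lemmas.

**Lemma 1.** *If $f$ satisfies (1), then $\varphi\nabla f$ is admissible.*

*Proof.* Put $h=\Delta f$. Since $|\nabla f|=1$, Bochner's formula gives
$$\langle\nabla h,\nabla f\rangle=-|\operatorname{Hess}f|^2-K\ge0 .$$
For $\eta\in C_c^\infty(\Sigma)$ let
$$p=\operatorname{div}(\eta\nabla f)=\langle\nabla\eta,\nabla f\rangle+h\eta,\qquad q=\operatorname{div}(\eta J\nabla f)=\langle\nabla\eta,J\nabla f\rangle .$$
The frame $\nabla f,J\nabla f$ is orthonormal, so $p^2+q^2=|\nabla\eta|^2+h\operatorname{div}(\eta^2\nabla f)$. Therefore
$$\|p\|^2+\|q\|^2=\|\nabla\eta\|^2-\int_\Sigma\eta^2\langle\nabla h,\nabla f\rangle\le\|\nabla\eta\|^2 .$$
Integration by parts and Cauchy–Schwarz now give
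$$(\eta\nabla f,\nabla u+J\nabla v)^2=\big((q,v)-(p,u)\big)^2\le\|\nabla\eta\|^2\big(\|u\|^2+\|v\|^2\big).$$
Let $\eta\to\varphi$ in $H^1$, and use $\|\nabla\varphi\|^2=\lambda$ and $\|\varphi\nabla f\|=1$. ∎

**Lemma 2.** *If there is an admissible field $V_0\ne0$, then $\mu_{3-\beta_1}\le\lambda$. If moreover $\beta_1=0$, then $\mu_3<\lambda$.*

*Proof.* Every field in the two-dimensional space $P=\operatorname{span}\{V_0,JV_0\}$ is admissible. Indeed, for constants with $a^2+b^2=1$,
$$(aV_0+bJV_0,\ \nabla u+J\nabla v)=\big(V_0,\ \nabla(au+bv)+J\nabla(av-bu)\big),$$
and these rotations preserve the right side of (3). Our trial functions are the first components of the pairs in
$$W=\{(u,v)\in H^1\times H_0^1:\ \nabla u+J\nabla v\in P\}.$$

*Step 1: $\dim W\ge3-\beta_1$.* The subspace $J\nabla H_0^1$ of $L^2$ fields is closed, by (F2). For $V\in P$, let $J\nabla v$ be the orthogonal projection of $V$ onto it. Then $V-J\nabla v$ is curl-free. By (F4), it equals some $\nabla u$ with $u\in H^1$ provided that $V$ satisfies $\beta_1$ linear conditions. So the map $W\to P$, $(u,v)\mapsto\nabla u+J\nabla v$, has rank at least $2-\beta_1$. Its kernel contains $(1,0)$, which proves the claim.

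*Step 2: the inequality.* Let $(u,v)\in W$ and $V=\nabla u+J\nabla v$. Apply (3) to $V$ and the pair $(u,v-\bar v)$. The left side is $\|V\|^4$, so with (F3) we obtain
$$\|\nabla u\|^2+\|\nabla v\|^2=\|V\|^2\le\lambda\|u\|^2+\lambda\|v-\bar v\|^2 .$$
By (2),
$$\|\nabla u\|^2\le\lambda\|u\|^2,\qquad\text{with strict inequality if }v\ne0. \tag{4}$$
In particular, $u=0$ forces $v=0$. The first components $u$ therefore form a space of dimension $\dim W\ge3-\beta_1$, and (F1) gives $\mu_{3-\beta_1}\le\lambda$.

*Step 3: strictness.* Let $\beta_1=0$. Inequality (4) is strict when $v\neq0$, and also when $u$ is a nonzero constant. By (F1), it suffices to show that $(u,0)\in W$ implies $\nabla u=0$.

Put $V=\nabla u\in P$. The map in Step 1 is now onto, so $JV=\nabla u'+J\nabla v'$ for some $(u',v')\in W$. For $\eta\in C_c^\infty(\Sigma)$, (F3) gives $(JV,\nabla\eta)=-(\nabla u,J\nabla\eta)=0$. Using (F3) again, and then (3) for $JV$, we get
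$$\|\nabla u'\|^2=(JV,\nabla u')=\big(JV,\nabla(u'-\eta)\big)\le\sqrt\lambda\,\|V\|\,\|u'-\eta\| .$$
Since $C_c^\infty(\Sigma)$ is dense in $L^2$, it follows that $\nabla u'=0$. Thus $(0,v')\in W$, and (4) forces $v'=0$. Hence $V=0$. ∎

This completes the proof of Theorem A.

**Remark.** The loss caused by a period in Step 1 cannot be avoided. On the flat cylinder $(0,\pi)\times(\mathbb R/\pi\mathbb Z)$, the first coordinate satisfies (1), while $\mu_2=\lambda_1=1$ and $\mu_3=4$.

## 4. An extension: proof of Theorem B

Let $\Sigma$ be simply connected, and suppose that $B:=-K\ge0$. By Lemma 2, we only need one nonzero admissible field.

This section uses two further textbook results.

* **Schauder's theorem** [GT, Corollary 11.2]. A continuous map of a nonempty closed convex subset of a Banach space into itself has a fixed point if its image is relatively compact.
* **Boundedness of weak solutions** [GT, Theorem 8.15]. Suppose $s\in H_0^1$ solves $-\operatorname{div}(A\nabla s)=cs+g$, where $A$ is measurable and lies between two positive constants, and $c,g$ are bounded. Then $s$ is bounded. The proof rests only on the Sobolev inequality for $H_0^1$, so it applies on $\Sigma$. In particular, $\varphi$ is bounded.

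**Lemma 3.** *Suppose that $Y$ is an $L^2$ field with $\operatorname{div}Y=B$ weakly, and that $\rho\in H_0^1\cap L^\infty$ satisfies*
$$\|\nabla\rho+\rho Y\|^2\le\lambda\|\rho\|^2. \tag{5}$$
*Then $\rho X$ is admissible for some unit vector field $X$.*

*Proof.* Since $\Sigma$ is diffeomorphic to a disc, it carries a smooth unit field $E$. Put
$$Y_0=(\operatorname{div}E)E+(\operatorname{div}JE)JE.$$
In terms of the connection form $\omega=\langle\nabla E,JE\rangle$, we have $Y_0=-J\omega^\sharp$. The structure equation $d\omega=-K\,\mathrm{vol}$ therefore says that $\operatorname{div}Y_0=B$.

Thus $Y_0-Y$ is divergence-free. Since $\Sigma$ is simply connected, patching local primitives as in (F4) gives $Y_0-Y=J\nabla\theta$ with $\theta\in H^1_{\rm loc}$. Let $X=\cos\theta\,E+\sin\theta\,JE$. By the chain rule,
$$\operatorname{div}X=\langle Y_0,X\rangle+\langle\nabla\theta,JX\rangle=\langle Y,X\rangle .$$
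Replacing $\theta$ by $\theta+\pi/2$ gives $\operatorname{div}JX=\langle Y,JX\rangle$.

So for $\eta\in C_c^\infty(\Sigma)$, the functions $\operatorname{div}(\eta X)$ and $\operatorname{div}(\eta JX)$ are the components of $\nabla\eta+\eta Y$ in the frame $X,JX$. As in Lemma 1,
$$(\eta X,\nabla u+J\nabla v)^2\le\|\nabla\eta+\eta Y\|^2\big(\|u\|^2+\|v\|^2\big).$$
Let $\eta\to\rho$ in $H^1$ and almost everywhere, along a uniformly bounded sequence. Then $\eta Y\to\rho Y$ in $L^2$ by dominated convergence, and (5) gives (3). ∎

It remains to find such $Y$ and $\rho$ with $\rho\ne0$. If $B\equiv0$, take $Y=0$ and $\rho=\varphi$. Assume from now on that $B\not\equiv0$.

**An auxiliary equation.** Fix $\varepsilon>0$. For $t\in L^2$ with $t\ge0$, put
$$A(t)=\frac{\varepsilon e^t}{\varphi+\varepsilon e^t}.$$
Then $c\le A(t)\le1$, where $c=\varepsilon/(\sup\varphi+\varepsilon)$. Let $Tt\in H_0^1$ be the weak solution $s$ of $-\operatorname{div}(A(t)\nabla s)=B$.

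Testing with $\min(s,0)$ shows that $Tt\ge0$. Testing with $s$ shows that the image of $T$ is bounded in $H_0^1$, and hence relatively compact in $L^2$. Subtracting the equations for $t$ and $t'$ gives
$$c\,\|\nabla(Tt'-Tt)\|\le\|(A(t')-A(t))\nabla Tt\| .$$
The right side tends to $0$ as $t'\to t$ in $L^2$, by dominated convergence. So $T$ is continuous, and Schauder's theorem gives a fixed point $s\ge0$. This weak solution is bounded.

**The choice of $Y$ and $\rho$.** Define
$$Y=-A(s)\nabla s,\qquad w=\varepsilon(e^s-1)\ge0,\qquad\rho=\varphi+w .$$
Then $w,\rho\in H_0^1\cap L^\infty$, and
$$-(Y,\nabla\zeta)=(B,\zeta)\qquad\text{for all }\zeta\in H_0^1. \tag{6}$$
Moreover $\nabla w=-(\rho+\varepsilon)Y$, so that
$$\nabla\rho+\rho Y=\nabla\varphi-\varepsilon Y.$$

**Verification of (5).** Taking $\zeta=w$ in (6) gives
$$\int_\Sigma(\rho+\varepsilon)|Y|^2=(B,w)\le\|B\|\,\|w\|. \tag{7}$$
Taking $\zeta=\varphi$ and using (7), we get
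$$\|\nabla\rho+\rho Y\|^2=\lambda+2\varepsilon(B,\varphi)+\varepsilon^2\|Y\|^2\le\lambda+\varepsilon\|B\|\,(2+\|w\|). \tag{8}$$
Taking $\zeta=\varphi^2$, and using $\varphi\le\rho$ and (7), we get
$$0<(B,\varphi^2)=-2\int_\Sigma\varphi\langle Y,\nabla\varphi\rangle\le2\Big(\int_\Sigma\varphi|\nabla\varphi|^2\Big)^{1/2}\big(\|B\|\,\|w\|\big)^{1/2}.$$
Hence $\|w\|\ge\delta$ for some $\delta>0$ that does not depend on $\varepsilon$.

Now choose $\varepsilon$ with $\varepsilon\|B\|(2+\delta)\le\lambda\delta^2$. Since $x\mapsto(2+x)/x^2$ is decreasing for $x>0$, the right side of (8) is at most $\lambda(1+\|w\|^2)$. This is at most $\lambda\|\rho\|^2$, because $\varphi,w\ge0$ and $\|\varphi\|=1$. So (5) holds, and Lemmas 3 and 2 prove Theorem B. ∎

The curvature assumption in Theorem B cannot simply be dropped: on the unit hemisphere, $\mu_2=\mu_3=\lambda_1=2$.
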